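\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{main}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\I}{\mathcal I}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\n}{\mathfrak n}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Multiple Hilbert transforms]{Multiple Hilbert transforms associated with\\ an individual polynomial}
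\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P:\R^n\to\R^d$ be a polynomial map, and let
\[
\HH^P_rf(x)=\text{p.v.}\int_{\prod[-r_j,r_j]}f(x-P(t))\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}.
\]
J.~Kim determined the sets of exponents for which these operators are bounded on $L^p$, uniformly in $r$, whatever the coefficients of $P$ may be. We fix the coefficients. For all $n$, $d$ and $P$ we give a necessary and sufficient condition for boundedness uniformly in $r$, and another for the boundedness of the single operator with $r=(1,\dots,1)$. Neither depends on $p\in(1,\infty)$. Both ask that certain integrals attached to the faces of polyhedra cancel. For a graph, the two local problems are equivalent. Already for graphs with $n=4$, the coefficients giving a bounded operator need not form a semialgebraic set.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
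\tableofcontents

\section{Introduction}

Fix a finite set $\Lambda\subset\Z_+^n$ of multi-indices and a nonconstant vector polynomial
\[
P(t)=\sum_{m\in\Lambda}c_mt^m,\qquad c_m\in\R^d\setminus\{0\}.
\]
For $r\in(0,\infty)^n$ we study the multiple Hilbert transform and its multiplier,
\begin{align*}
\HH^P_rf(x)&=\text{p.v.}\int_{\prod[-r_j,r_j]}f(x-P(t))\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n},\\
\I(P,\xi,r)&=\text{p.v.}\int_{\prod[-r_j,r_j]}e^{i\langle\xi,P(t)\rangle}\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}.
\end{align*}
After translating and passing to a subspace, we may and do assume that $0\notin\Lambda$ and that the $c_m$ span $\R^d$. For $S\subset N_n=\{1,\dots,n\}$ put
\[
Z(S)=\{w\in\R^n:w_j\ge0\text{ for }j\in S\},\qquad
I(S)=\{r\in(0,\infty)^n:r_j\le1\text{ for }j\in S\}.
\]
Let $1<p<\infty$ and $\one=(1,\dots,1)$. We ask when
\begin{equation}\label{U}
\sup_{r\in I(S)}\|\HH^P_r\|_{L^p(\R^d)\to L^p(\R^d)}<\infty,
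\end{equation}
and when
\begin{equation}\label{F}
\|\HH^P_{\one}\|_{L^p(\R^d)\to L^p(\R^d)}<\infty.
\end{equation}

Kim \cite{K} solved the \emph{universal} problem. He found the parity condition on the exponents under which \eqref{U} holds for every choice of coefficients. When this condition fails, his theorem produces one bad choice and does not decide the others. The \emph{individual} problem is to decide \eqref{U} or \eqref{F} for a given $P$. In July 2026, Kim and Song \cite[\S1.3]{KS} recorded \eqref{F} as open for $n\ge3$, even for graphs. In this paper we characterize both properties, with no restriction on $n$, $d$, $S$ or $P$.

Two kinds of cancellation are invisible to parity.
\begin{itemize}
\item[(1)] \emph{Cancellation within a face.} The integral belonging to one face of the Newton polyhedron may vanish although no sign change of the variables forces it to. In Corollary \ref{cor3} this happens exactly when two plane regions have the same area.
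\item[(2)] \emph{Cancellation between faces.} For $P=t_1t_2^3-t_1^3t_2$, the substitution $(t_1,t_2)\mapsto(t_2,-t_1)$ shows that $\HH_\one^P=0$. Each of the two vertices contributes a logarithm, and \eqref{U} fails.
\end{itemize}
We shall see that \eqref{U} is governed by the first kind alone, whereas \eqref{F} involves both.

\medskip
\noindent{\bf Scheme and Organization.}
We treat the frequencies $\langle\xi,c_m\rangle$ and the numbers $1/r_j$ as variables of the same type, and send them to $0$ or $\infty$ at exponential rates $e^{s\omega}$. The multiplier is then a polynomial in $s$ up to an exponentially small error. The operator is bounded precisely when all these polynomials are constant.

Section \ref{s2} introduces the polyhedra, and Section \ref{s3} states the results and compares them with earlier work. Section \ref{s4} collects basic estimates. In Section \ref{s5} we find the poles of the Mellin transform of a face, and in Section \ref{s6} we express the polynomial in $s$ by these transforms. Section \ref{s7} decomposes the frequency space. In Section \ref{s8} we join each frequency block to the unit block by a chain along which the multiplier changes very little, and sum the differences in $L^p$. Necessity is proved in Section \ref{s9}, and the corollaries in Section \ref{s10}.

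\medskip
\noindent{\bf Notations.}
Products, quotients, exponentials and logarithms of vectors, as well as inequalities between them, are taken coordinatewise. Thus $e^ya=(e^{y_\alpha}a_\alpha)_\alpha$. The Euclidean norm is $|\cdot|$ and the $\ell^1$ norm is $|\cdot|_1$. The positive constants $c,C,\delta$ can change at each occurrence. They may depend on $P$ and $p$, as may the constants implicit in $\lesssim$ and $\approx$.

\section{Polyhedra, Their Faces and Face Phases}\label{s2}

\subsection{The Newton Polyhedron of a Vector Polynomial}
Put $\ell_m(\xi)=\langle\xi,c_m\rangle$, and let $V=\{\langle\xi,P\rangle:\xi\in\R^d\}$ be the space of phases. Call $B\subset\Lambda$ a \emph{basis} if $(c_b)_{b\in B}$ is a basis of $\R^d$. In that case write
\[
\Sigma B=\sum_{b\in B}b,\qquad c_m=\sum_{b\in B}\gamma_{bm}c_b,\qquad
\phi_b(t)=\sum_{m\in\Lambda}\gamma_{bm}t^m .
\]
The $\phi_b$ form a basis of $V$. For $b,b'\in B$, the coefficient of $t^{b'}$ in $\phi_b$ is $\delta_{bb'}$.

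\begin{definition}
Let $\R^S_+$ be the cone generated by the coordinate vectors $\mathbf e_j$, $j\in S$, and let $\mathrm{Ch}$ denote the convex hull. Set
\[
\mathbf N(P,S)=\mathrm{Ch}\{\Sigma B:B\text{ is a basis}\}+\R_+^S .
\]
For $w\in Z(S)$, let $\F(w)$ be the face on which $x\mapsto w\cdot x$ is minimal. For $\F=\F(w)$ put
\[
S(\F)=\{j\in S:\F+\mathbf e_j\subset\F\}=\{j\in S:w_j=0\}.
\]
\end{definition}

Every nonempty face, including $\mathbf N(P,S)$ itself, equals $\F(w)$ for some $w\in Z(S)\cap\Z^n$, and it contains some $\Sigma B$.

\begin{definition}[Face phases]
Given a nonempty face $\F$, choose a basis with $\Sigma B\in\F$. Let $V_\F$ be the span of the polynomials
\[
\phi_{b,\F}(t)=\sum_{m:\ \Sigma B-b+m\in\F}\gamma_{bm}t^m,\qquad b\in B.
\]
\end{definition}

\begin{lemma}\label{face}
If $\F=\F(w)$, then $V_\F$ is the set of all limits $\lim_{s\to\infty}\varphi_s(e^{-sw}t)$ with $\varphi_s\in V$. In particular, it does not depend on $B$.
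\end{lemma}

\begin{proof}
If $\gamma_{bm}\ne0$, replacing $b$ by $m$ in $B$ gives a basis. Hence $w\cdot m\ge w\cdot b$, with equality exactly for the terms of $\phi_{b,\F}$. Therefore $e^{sw\cdot b}\phi_b(e^{-sw}t)\to\phi_{b,\F}(t)$, and every element of $V_\F$ is such a limit. Conversely, write
\[
\varphi_s(e^{-sw}t)=\sum_{b\in B}\xi_b(s)\,e^{sw\cdot b}\phi_b(e^{-sw}t).
\]
Here $\xi_b(s)$ is the coefficient of $t^b$. If the left side converges, so does each $\xi_b(s)$, and the limit lies in $V_\F$.
\end{proof}

\begin{exam}\label{disj}
Suppose that the components $P_1,\dots,P_d$ have disjoint sets of exponents $\Lambda_1,\dots,\Lambda_d$. A basis consists of one point from each $\Lambda_\nu$. So $\mathbf N(P,S)$ is the Minkowski sum of the polyhedra $\mathbf N(\Lambda_\nu,S)=\mathrm{Ch}(\Lambda_\nu)+\R^S_+$. Its faces are the sums $\F_1+\dots+\F_d$ of faces exposed by one and the same $w$; this corresponds to the overlapping of cones in \cite{K}. The space $V_\F$ is spanned by the parts of the $P_\nu$ with exponents in $\F_\nu$.
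\end{exam}

\subsection{Data and Their Cones}
Let $\A$ be the disjoint union of $\Lambda$ and $N_n$. Put $\n_m=m$ for $m\in\Lambda$ and $\n_j=\mathbf e_j$ for $j\in N_n$, and define
\[
L:\R^n\to\R^\A,\qquad Lx=(\n_\alpha\cdot x)_{\alpha\in\A}.
\]

\begin{definition}
A \emph{datum} is a point $a\in\D=\R^\Lambda\times[0,\infty)^n\subset\R^\A$. It records the phase $\phi_a(t)=\sum_ma_mt^m$ and the truncations $a_j|t_j|<1$. We let $C(a)$ be the convex cone generated by $\{\n_\alpha:a_\alpha\ne0\}$, $C^\circ(a)$ its relative interior and $E(a)$ its span. The \emph{rank} of $a$ is $\dim E(a)$. The set of data with no zero coordinate is $\D^*$.

A datum is \emph{attached to the face} $\F$ of $\mathbf N(P,S)$ if $\phi_a\in V_\F$ and $a_j\ge1$ for all $j\in S(\F)$.
\end{definition}

Define
\[
\Phi(a)=\prod_{j=1}^n1_{[0,1)}(a_j)\sum_{\sigma\in\{\pm1\}^n}\sigma_1\cdots\sigma_n\,e^{i\phi_a(\sigma)}.
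\]
The substitution $t=\sigma e^{-x}$ gives
\begin{equation}\label{IM}
\I(P,\xi,r)=M\bigl((\ell_m(\xi))_m,1/r\bigr),\qquad\text{where } M(a)=\int_{\R^n}\Phi(e^{-Lx}a)\,dx .
\end{equation}

\subsection{Leading Terms and Their Polyhedra}
Throughout, $Y$ is either $\{0\}\subset\R^n$ or $Z(S)$. The condition $-\log r\in Y$ means $r=\one$ in the first case and $r\in I(S)$ in the second.

\begin{definition}\label{lead}
A pair $(\omega,a)\in\Z^\A\times\D^*$ is a \emph{leading term of $P$ over $Y$} if the following hold.
\begin{itemize}
\item[(1)] There is a finite sum $\xi(s)=\sum_{k\in\Z}\xi^{(k)}e^{ks}$, with $\xi^{(k)}\in\R^d$, such that $\ell_m(\xi(s))=a_me^{s\omega_m}(1+O(e^{-s}))$ as $s\to\infty$, for every $m\in\Lambda$.
\item[(2)] The vectors $(\omega_j)_{j=1}^n$ and $(\log a_j)_{j=1}^n$ belong to $Y$.
\end{itemize}
We then put $r_j(s)=e^{-s\omega_j}/a_j$, so that $-\log r(s)\in Y$ for $s\ge0$.
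\end{definition}

For $\omega\in\Z^\A$ set
\[
\PP(\omega)=\{x\in\R^n:\n_\alpha\cdot x\ge\omega_\alpha\text{ for all }\alpha\in\A\}.
\]
This polyhedron is nonempty and contains no line. Let $\mathcal V(\omega)$ be its set of vertices. For $w\in\PP(\omega)$ put $\A(w)=\{\alpha:\n_\alpha\cdot w=\omega_\alpha\}$. Let $a[w]$ be the datum that agrees with $a$ on $\A(w)$ and vanishes elsewhere. If $a\in\D^*$ and $v$ is a vertex, then $a[v]$ has rank $n$.

\section{Main Theorems and Background}\label{s3}

\subsection{Balanced Data}
For a datum $a$ and small $\lambda\in C^\circ(a)$, define
\begin{equation}\label{zeta}
\zeta(a,\lambda)=\lim_{\epsilon\to0+}\int_{E(a)}\Phi(e^{-Lx}a)\,e^{-\lambda\cdot x}e^{-\epsilon|x|^2}\,dx .
\end{equation}
The limit exists by Lemma \ref{zlem}. In rank $n$ it is the Mellin transform
\[
\int_{\{a_j|t_j|<1\text{ for all }j\}}e^{i\phi_a(t)}\,|t_1|^{\lambda_1}\cdots|t_n|^{\lambda_n}\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}.
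\]
In rank $n-1$ this expression is invariant under a one-parameter group of dilations, and \eqref{zeta} is the integral over the quotient.

\begin{definition}
A datum $a$ of rank $n-1$ is \emph{balanced} if
\[
\lim_{\tau\to0+}\zeta(a,\tau\lambda)=0\qquad\text{for every }\lambda\in C^\circ(a).
\]
\end{definition}

Following \cite{K}, call a set of exponents \emph{odd} if the sum of some subset has only odd coordinates, and \emph{even} otherwise. If the exponents of $\phi_a$ form an even set, expansion of the exponential gives $\Phi(e^{-Lx}a)\equiv0$. Thus evenness implies balance.

In rank $n$, the function $\zeta(a,\cdot)$ continues meromorphically to a neighborhood of $0\in\mathbb C^n$ (Proposition \ref{poles}). For $\omega\in\Z^\A$, $a\in\D^*$ and $k\ge0$ put
\begin{equation}\label{Ak}
A_k(\omega,a)=\lim_{\tau\to0}\sum_{v\in\mathcal V(\omega)}(\tau\lambda\cdot v)^k\,\zeta(a[v],\tau\lambda),
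\end{equation}
where $\lambda\in\R^n$ is orthogonal to no edge of $\PP(\omega)$. By Proposition \ref{asym}, the limit exists and does not depend on $\lambda$.

\subsection{Statement of Main Results}

\begin{main}\label{m1}
Let $P:\R^n\to\R^d$ be a polynomial map, $S\subset N_n$ and $1<p<\infty$. Then
\[
\sup_{r\in I(S)}\|\HH^P_r\|_{L^p(\R^d)\to L^p(\R^d)}<\infty
\]
if and only if every datum of rank $n-1$ attached to a face of $\mathbf N(P,S)$ is balanced.
\end{main}

\begin{main}\label{m2}
Let $P:\R^n\to\R^d$ be a polynomial map and $1<p<\infty$. Then $\HH^P_\one$ is bounded on $L^p(\R^d)$ if and only if
\[
A_1(\omega,a)=\dots=A_{n-1}(\omega,a)=0
\]
for every leading term $(\omega,a)$ of $P$ over $\{0\}$. It suffices to let $\omega$ run through a finite set determined by $P$. Moreover, whether or not the operator is bounded, each such leading term satisfies
\[
\I(P,\xi(s),\one)=\sum_{k=0}^{n-1}\frac{(-s)^k}{k!}A_k(\omega,a)+O(e^{-\delta s})\qquad(s\to\infty).
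\]
\end{main}

In particular, in both problems boundedness on $L^2$ implies boundedness on $L^p$ for all $1<p<\infty$. For graphs, cancellation between faces never helps.

\begin{corollary}\label{cor1}
Let $P(t)=(t,Q(t))$, where $Q$ is a scalar or vector polynomial, and let $1<p<\infty$. The following are equivalent.
\begin{itemize}
\item[(1)] $\HH^P_\one$ is bounded on $L^p$.
\item[(2)] The operators $\HH^P_r$, $r\in(0,1]^n$, are uniformly bounded on $L^p$.
\item[(3)] Every datum of rank $n-1$ attached to a face of $\mathbf N(P,N_n)$ is balanced.
\end{itemize}
\end{corollary}

Let $\mathcal P(\Lambda_1,\dots,\Lambda_d)$ be the class of maps whose $\nu$th component has exactly the exponents $\Lambda_\nu$. Kim \cite[\S3.2]{K} asked whether the supremum over $r$ in his universal theorem can be replaced by a single operator. For local transforms it can.

\begin{corollary}\label{cor2}
Let $1<p<\infty$. If $\HH^P_\one$ is bounded on $L^p$ for every $P\in\mathcal P(\Lambda_1,\dots,\Lambda_d)$, then \eqref{U} holds with $S=N_n$ for every such $P$.
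\end{corollary}

Finally, the integrals in our conditions cannot be replaced by finitely many polynomial equations and inequalities in the coefficients.

\begin{corollary}\label{cor3}
For $\theta_1,\theta_2>0$, let $P(t)=(t,Q(t))$ on $\R^4$, where
\[
Q=t_4\bigl[(t_1^2+t_2^2)(t_2^4+t_3^2)-\theta_1t_1t_2^3t_3\bigr]\bigl[t_2^8+t_1^4t_2^4+t_3^4+\theta_2t_1t_2^5t_3\bigr].
\]
Let $1<p<\infty$. Then $\HH^P_\one$ is bounded on $L^p(\R^5)$ if and only if the plane regions
\[
O_1=\{4\cosh x_1\cosh x_2<\theta_1\},\qquad
O_2=\{e^{-x_1-x_2}+e^{3x_1-x_2}+e^{3x_2-x_1}<\theta_2\}
\]
have equal areas. The set of such $(\theta_1,\theta_2)$ is not semialgebraic.
\end{corollary}

\begin{remark}
As in the main theorems of \cite{K}, global transforms enter only through their truncations. We make no claim about the limit $r_j\to\infty$. Whether the endpoint $r_j=1$ is included in $I(S)$ is immaterial, by Fatou's lemma.
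\end{remark}

\subsection{Background}
Multiple Hilbert transforms along surfaces go back to Nagel and Wainger \cite{NW} and to Ricci and Stein \cite{RS}. For $n=2$, Carbery, Wainger and Wright \cite{CWW1} proved that the local transform along $(t_1,t_2,Q(t))$ is bounded on $L^p$ exactly when no vertex of the Newton polygon of $Q$ has two odd coordinates. Analytic surfaces and asymptotics are treated in \cite{CWW2}, global transforms in \cite{P1}, and graphs of higher codimension in \cite{PY}. Patel \cite{P2} settled \eqref{F} for $n=2$, $d=1$. His condition is the vanishing of a sum over vertices that involves the signs of the coefficients.

For $n=3$ and $P=(t,Q(t))$ with $Q$ scalar, Carbery, Wainger and Wright \cite{CWW3} discovered that the coefficients matter even for graphs. They proved an individual theorem on $L^2$ under additional hypotheses on the Newton polyhedron. The universal $L^p$ theorem for such graphs is in \cite{CHKY}. For general $n$ one has the following.

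\begin{theorem}[Kim \cite{K}]\label{kim}
Let $\Lambda_1,\dots,\Lambda_d$ be disjoint and $1<p<\infty$. Then \eqref{U} holds throughout $\mathcal P(\Lambda_1,\dots,\Lambda_d)$ if and only if $\bigcup_\nu(\F_\nu\cap\Lambda_\nu)$ is even for all faces $\F_\nu$ of $\mathbf N(\Lambda_\nu,S)$, possibly empty, whose union spans a proper subspace and whose open dual cones have a common point.
\end{theorem}

Kim also has a version without disjointness. By Example \ref{disj}, Main Theorem \ref{m1} keeps the rank and overlap conditions of Theorem \ref{kim} and replaces evenness by balance, which makes the condition exact for each single $P$. Main Theorem \ref{m2} and Corollary \ref{cor1} answer the question on $\HH^P_\one$ in \cite[\S1.3]{KS}. Kim \cite[\S3.3]{K} also asked for logarithmic asymptotics of Patel's type when $n\ge3$. Main Theorem \ref{m2} supplies them in the local case; see Remark \ref{patel}. Boundedness for whole classes of multi-parameter kernels is a different problem, for which we refer to \cite{SS,Zh}.

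Several ideas below come from elsewhere. The rescaling to a face in Section \ref{s9} and the test function in the proof of Corollary \ref{cor2} follow \cite{K}. The sum over vertices in \eqref{Ak} is modeled on Brion's formula \cite{B}. It is also an oscillatory form of the expansion by regions for Feynman integrals \cite{SSS,Po}, where one likewise makes each term dominant by a choice of the regularizing parameter. That the poles of a Mellin transform come from facets is familiar from \cite{NP}. The coordinates of Section \ref{s7} are of the kind used in \cite{DP}, and Lemma \ref{mult} rests on the well-known bound for shifted square functions, for which see \cite{M}.

\section{Preliminary Estimates}\label{s4}

\subsection{Estimates at One Scale}
We use the following form of van der Corput's lemma \cite[Proposition 2.1]{SW}. Let $\phi$ be a real polynomial of degree at most $D$ without constant term, and let $\|\phi\|$ be the sum of the moduli of its coefficients. If $\Omega$ is a convex subset of the unit ball, then
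\begin{equation}\label{vdc}
\Bigl|\int_\Omega e^{i\phi}\chi\,dt\Bigr|\le C_{n,D}\|\phi\|^{-1/D}\|\chi\|_{C^1}.
\end{equation}
Put $\delta_0=1/\deg P$. Fix a smooth $\rho\ge0$ of integral one, supported in the unit ball of $\R^n$. For $\lambda\in\mathbb C^n$ with $|\lambda|\le1$ set
\[
G_\lambda(a)=\int\Phi(e^{-Lu}a)e^{-\lambda\cdot u}\rho(u)\,du .
\]
If all $a_j>0$, let $R(a)$ be the least $R\ge1$ such that $|a_m|\le e^R$ for $m\in\Lambda$ and $a_j\ge e^{-R}$ for $j\in N_n$.

\begin{lemma}\label{one}
We have $G_\lambda(0)=0$. Uniformly in $a,a'\in\D$ and $|\lambda|\le1$,
\begin{gather}
|G_\lambda(a)|\lesssim(1+|a|)^{-\delta_0},\label{decay}\\
|G_\lambda(a)-G_\lambda(a')|\lesssim|a-a'|.\label{lip}
\end{gather}
The bound \eqref{decay} persists if $\rho$ is multiplied by a function from a bounded subset of $C^1$. If all $a_j>0$, then
\begin{equation}\label{tail}
|\Phi(e^{-Lx}a)|+|G_\lambda(e^{-Lx}a)|\lesssim\min\{1,e^{CR(a)-|x|/n}\}.
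\end{equation}
\end{lemma}

\begin{proof}
Clearly $\Phi(0)=0$. If some $a_j\ge e$, then $G_\lambda(a)=0$. Otherwise, in the variables $t=e^{-u}$, it is a sum of $2^n$ integrals over a box in $[1/e,e]^n$, whose phases have the coefficients $\pm a_m$. So \eqref{decay} follows from \eqref{vdc} after a fixed dilation.

On $[1/e,e]^n$ the phases of $a$ and $a'$ differ by $O(|a-a'|)$, and the two boxes differ by a set of measure $O(|a-a'|)$. This gives \eqref{lip}.

Let $R=R(a)$. If $\Phi(e^{-Lx}a)\ne0$, every coordinate of $x$ is at least $-R$. Hence some $x_j\ge|x|/n-2R$. Pair the signs $\sigma$ that differ only in the $j$th place. This yields
\[
|\Phi(e^{-Lx}a)|\lesssim\sum_{m:\,m_j\ge1}|a_m|e^{-m\cdot x}\lesssim e^{CR-x_j}.
\]
The bound for $G_\lambda$ follows by averaging.
\end{proof}

When all $a_j>0$, the integral
\begin{equation}\label{Ml}
M(a,\lambda)=\int_{\R^n}\Phi(e^{-Lx}a)e^{-\lambda\cdot x}dx=\int_{\R^n}G_\lambda(e^{-Lx}a)e^{-\lambda\cdot x}dx
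\end{equation}
is therefore holomorphic in $|\lambda|<1/n$ and continuous in $a$. It satisfies
\begin{equation}\label{cov}
M(e^{-Lv}a,\lambda)=e^{\lambda\cdot v}M(a,\lambda),\qquad v\in\R^n .
\end{equation}

\begin{lemma}\label{hold}
Let $a,a'\in\D^*$. Then $|M(a)|\lesssim R(a)^n$. If $|a'_\alpha-a_\alpha|\le\epsilon|a_\alpha|$ for all $\alpha$, then
\[
|M(a)-M(a')|\lesssim\epsilon^{\delta_0/4}(R(a)+R(a'))^n .
\]
\end{lemma}

\begin{proof}
The first bound follows from \eqref{tail}, and it implies the second if $\epsilon>1/2$. Let $\epsilon\le1/2$ and $z=|e^{-Lx}a|$. By \eqref{decay} and \eqref{lip},
\[
|G_0(e^{-Lx}a)-G_0(e^{-Lx}a')|\lesssim\min\{\epsilon z,z^{-\delta_0}\}\le\epsilon^{\delta_0/2}.
\]
Take the geometric mean with \eqref{tail} and integrate.
\end{proof}

For a datum $a$ put
\[
h_a(x)=\max\bigl(\{0\}\cup\{-\n_\alpha\cdot x:a_\alpha\ne0\}\bigr).
\]
By \eqref{decay}, every datum $a'$ that agrees with $a$ at the nonzero coordinates of $a$ satisfies
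\begin{equation}\label{dom}
|G_\lambda(e^{-Lx}a')|\le C_a\,e^{-\delta_0h_a(x)}.
\end{equation}
Since $\n_\alpha\in\Z_+^n\setminus\{0\}$, we have $\lambda\cdot x\ge-|\lambda|_1h_a(x)$ for $\lambda\in C(a)$. So if also $|\lambda|_1<\delta_0$, then
\begin{equation}\label{pos}
\delta_0h_a(x)+\lambda\cdot x\ge0,\quad\text{with equality only if } h_a(x)=\lambda\cdot x=0 .
\end{equation}

\begin{lemma}\label{zlem}
Let $\lambda\in C^\circ(a)$ and $|\lambda|_1<\delta_0$. Then $e^{-\delta_0h_a(x)-\lambda\cdot x}$ is integrable on $E=E(a)$, the limit \eqref{zeta} exists, and
\[
\zeta(a,\lambda)=\int_EG_\lambda(e^{-Lx}a)e^{-\lambda\cdot x}\,dx .
\]
The Gaussians in \eqref{zeta} may be replaced by any family $\chi_\epsilon$ that is bounded in $C^1(E)$, tends to $1$ pointwise, and makes $e^{-\lambda\cdot x}\chi_\epsilon$ integrable.
\end{lemma}

\begin{proof}
The vector $\lambda$ is a combination, with positive coefficients, of all the generators of $C(a)$. So equality in \eqref{pos} forces $x\perp E$. By homogeneity, $\delta_0h_a(x)+\lambda\cdot x\ge c|x|$ on $E$.

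The function $f(x)=\Phi(e^{-Lx}a)e^{-\lambda\cdot x}$ is constant along $E^\perp$. Extend $\chi_\epsilon$ in the same way. Then
\[
\int_Ef\chi_\epsilon\,dx=\int_E\int_{\R^n}(f\chi_\epsilon)(x+u)\rho(u)\,du\,dx .
\]
By Lemma \ref{one}, the inner integral is $O(e^{-\delta_0h_a(x)-\lambda\cdot x})$ uniformly in $\epsilon$. It tends to $G_\lambda(e^{-Lx}a)e^{-\lambda\cdot x}$, and dominated convergence applies.
\end{proof}

\subsection{A Basic $L^p$ Estimate}
Write $\|\cdot\|_{M_p}$ for the norm of a Fourier multiplier on $L^p(\R^d)$, and put
\[
\|F\|_*=\int_{\R^d}|\check F(y)|\log^d(2+|y|)\,dy .
\]

\begin{lemma}\label{mult}
Let $F$ be supported in a fixed compact subset of $(\R\setminus\{0\})^d$. For $1<p<\infty$, uniformly in $X\subset\Z^d$,
\[
\Bigl\|\sum_{k\in X}F(e^{-k}\,\cdot)\Bigr\|_{M_p}\lesssim\|F\|_* .
\]
\end{lemma}

\begin{proof}
Choose a real $\chi\in C_c^\infty(\R\setminus\{0\})$ such that $\Psi(\xi)=\prod_i\chi(\xi_i)$ equals $1$ on the compact set.

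In one variable, the multiplier $\sum_k\pm\chi(e^{-k}\xi)\exp(-iye^{-k}\xi)$ is bounded. The kernel $K_k$ of its $k$th term satisfies
\[
\int_{|x|>2|h|}|K_k(x-h)-K_k(x)|\,dx\lesssim\min\Bigl\{e^k|h|,\,1,\,\frac{1+|y|}{e^k|h|}\Bigr\}.
\]
The sum over $k$ is $O(\log(2+|y|))$. By the Calder\'on--Zygmund theorem, so is the $M_p$ norm.

Now let $y\in\R^d$, $k\in\Z^d$, and let $T^y_k$ have the multiplier $\Psi(e^{-k}\xi)e^{-i\langle y,e^{-k}\xi\rangle}$. Applying the one-variable bound in each coordinate, and then Khintchine's inequality, we get
\[
\Bigl\|\Bigl(\sum_k|T_k^yf|^2\Bigr)^{1/2}\Bigr\|_p\lesssim\log^d(2+|y|)\|f\|_p .
\]
By duality and Cauchy--Schwarz, $\sum_{k\in X}T_k^0T_k^y$ has norm $O(\log^d(2+|y|))$ on $L^p$. Its integral against $\check F(y)\,dy$ is the operator in question.
\end{proof}

\section{Poles and Facets}\label{s5}

Let $a$ have rank $n$, and let $u_1,\dots,u_q$ be the inner unit normals of the facets of $C(a)$. They generate the dual cone $\{h_a=0\}$, and no two are parallel. For such a normal $u$, let $a^u$ be obtained from $a$ by setting $a_\alpha=0$ whenever $\n_\alpha\cdot u\ne0$. Then $C(a^u)$ is the corresponding facet, and $E(a^u)=u^\perp$.

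\begin{proposition}\label{poles}
The function $N(\lambda)=\zeta(a,\lambda)\prod_{i=1}^q(\lambda\cdot u_i)$ extends holomorphically to a neighborhood of $0\in\mathbb C^n$, where $N(\lambda)=O(|\lambda|^{q-n+1})$. For small $\mu\in C^\circ(a^{u_i})$,
\begin{equation}\label{res}
N(\mu)=\zeta(a^{u_i},\mu)\prod_{k\ne i}(\mu\cdot u_k).
\end{equation}
\end{proposition}

\begin{proof}
Put $g(x)=G_\lambda(e^{-Lx}a)$ and $\Delta_ig(x)=g(x+u_i)-g(x)$. For small $\lambda\in C^\circ(a)$, Lemma \ref{zlem} gives
\begin{equation}\label{cont}
\zeta(a,\lambda)\prod_{i=1}^q(e^{\lambda\cdot u_i}-1)=\int(\Delta_1\cdots\Delta_qg)(x)\,e^{-\lambda\cdot x}\,dx .
\end{equation}
Let $h_i(x)=\min\{\n_\alpha\cdot x:a_\alpha\ne0,\ \n_\alpha\cdot u_i>0\}$. By \eqref{lip} we have $|\Delta_ig|\lesssim e^{-h_i}$, and by \eqref{dom} we have $|g|\lesssim e^{-\delta_0h_a}$. Since $h_i$ and $h_a$ are Lipschitz, all these bounds pass to $\Delta_1\cdots\Delta_qg$.

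If $x\ne0$ and $h_a(x)=0$, then $x$ is a nonnegative combination of the $u_i$. So $h_i(x)>0$ for any $i$ that occurs with a positive coefficient. Hence $\max\{\delta_0h_a,h_1,\dots,h_q\}\ge c|x|$, and $|\Delta_1\cdots\Delta_qg|\lesssim e^{-c|x|}$ uniformly for complex $|\lambda|\le1$. Thus the right side of \eqref{cont} is holomorphic near $0$, and so is $N$.

Next, for small $\lambda\in C^\circ(a)$ and $0<\tau\le1$,
\[
\tau^n\zeta(a,\tau\lambda)=\int G_{\tau\lambda}(e^{-Lx/\tau}a)\,e^{-\lambda\cdot x}\,dx .
\]
For almost every $x$, the norm of $e^{-Lx/\tau}a$ tends to $0$ or to $\infty$ as $\tau\to0$. In either case the integrand tends to $0$. By \eqref{dom} and dominated convergence, $N(\tau\lambda)=o(\tau^{q-n})$ for an open set of $\lambda$. This gives the stated order of vanishing.

Finally let $u=u_i$ and $\lambda=\mu+\epsilon u$, which lies in $C^\circ(a)$ for small $\epsilon>0$. By \eqref{pos}, the function $\delta_0h_a(x)+\mu\cdot x$ vanishes only on the ray $\R_+u$. So it is at least $c|x|$ on the half-space $x\cdot u\le0$, and this half-space contributes $O(1)$ to $\zeta(a,\lambda)$ as $\epsilon\to0$. On the other half-space write $x=y+su/\epsilon$ with $y\perp u$. Then
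\[
\epsilon\,\zeta(a,\lambda)=\int_0^\infty\!\!\int_{u^\perp}G_\lambda(e^{-Ly}e^{-sLu/\epsilon}a)\,e^{-\mu\cdot y-s}\,dy\,ds+O(\epsilon).
\]
Here $e^{-sLu/\epsilon}a\to a^u$. By \eqref{dom} for $a^u$ and dominated convergence, the right side tends to $\zeta(a^u,\mu)$. As $\lambda\cdot u=\epsilon$, this is \eqref{res}.
\end{proof}

\begin{proposition}\label{bal}
For a datum $a$ of rank $n$, the following are equivalent.
\begin{itemize}
\item[(1)] All the data $a^{u_1},\dots,a^{u_q}$ are balanced.
\item[(2)] $N(\lambda)=O(|\lambda|^q)$ near $0$.
\item[(3)] For each $\lambda\in C^\circ(a)$, $\zeta(a,\tau\lambda)$ stays bounded as $\tau\to0+$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $N=\sum_kN_k$ be the expansion in homogeneous polynomials. Both (2) and (3) say that $N_k=0$ for $k<q$. By \eqref{res}, $a^{u_i}$ is balanced if and only if $N_k$ vanishes on $u_i^\perp$ for all $k<q$. A polynomial of degree less than $q$ that vanishes on $q$ distinct hyperplanes is zero.
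\end{proof}

\section{Asymptotics and Vertices}\label{s6}

A \emph{circuit} is a vector $\kappa\in\Z^\A$ with coprime entries whose support is minimal among the nonzero solutions of $\sum_\alpha\kappa_\alpha\n_\alpha=0$. There are finitely many circuits. Call $y,\omega\in\R^\A$ \emph{compatible} if $(\kappa\cdot y)(\kappa\cdot\omega)\ge0$ for every circuit $\kappa$.

We need the following form of Farkas' lemma \cite[Theorem 22.6]{R}. Let $\mathcal B\subset\A$, and suppose that no $x\in\PP(\omega)$ satisfies $\n_\alpha\cdot x=\omega_\alpha$ for all $\alpha\in\mathcal B$. Then some circuit satisfies
\begin{equation}\label{farkas}
\kappa\cdot\omega>0\qquad\text{and}\qquad\kappa_\alpha\ge0\ \text{ for }\alpha\notin\mathcal B .
\end{equation}

In this section we fix $\omega\in\Z^\A$ and a compact set $K\subset\D^*$. Constants may depend on both.

\begin{lemma}\label{alt}
There is $c>0$ with the following property. Let $y$ be compatible with $\omega$, let $s>0$, $x\in\R^n$ and $z=y+s\omega-Lx$. Then either $z_\alpha>cs$ for some $\alpha$, or there is $v\in\mathcal V(\omega)$ such that $z_\alpha\le-cs$ for all $\alpha\notin\A(v)$.
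\end{lemma}

\begin{proof}
Choose $c$ so that $c|\kappa|_1<1$ for all circuits, and suppose that both alternatives fail. Put $\mathcal B=\{\alpha:z_\alpha>-cs\}$. Then $|z_\alpha|\le cs$ on $\mathcal B$, and $\mathcal B$ lies in no $\A(v)$. Every nonempty face of $\PP(\omega)$ contains a vertex, so there is a circuit as in \eqref{farkas}. Since $\kappa\cdot\omega\ge1$ and $\kappa\cdot y\ge0$, we obtain the contradiction
\[
s\le\kappa\cdot(y+s\omega)=\kappa\cdot z\le\sum_{\alpha\in\mathcal B}\kappa_\alpha z_\alpha<s.\qedhere
\]
\end{proof}

Let $Tf(s)=f(s+1)$, and put $\Pi_\lambda=\prod_{v\in\mathcal V(\omega)}(e^{\lambda\cdot v}T-1)$.

\begin{lemma}\label{rec}
Let $a\in K$, let $y$ be compatible with $\omega$, and put $f_\lambda(s)=M(e^{y+s\omega}a,\lambda)$. For $s\ge0$ and $|\lambda|\le1/(2n)$,
\[
|\Pi_\lambda f_\lambda(s)|\lesssim R^ne^{C|\lambda|R-\delta s},\qquad R=1+|y|+s .
\]
\end{lemma}

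\begin{proof}
Let $D_v$ act on functions on $\D$ by $D_vG(a')=G(e^{\omega-Lv}a')$. These operators commute. By \eqref{Ml} and \eqref{cov},
\[
\Pi_\lambda f_\lambda(s)=\int H(e^{y+s\omega-Lx}a)\,e^{-\lambda\cdot x}dx,\qquad H=\prod_v(D_v-1)G_\lambda .
\]
Let $z=y+s\omega-Lx$. In the first case of Lemma \ref{alt}, each term in the expansion of $H(e^za)$ is $O(e^{-c\delta_0s})$ by \eqref{decay}. In the second case, $D_v$ changes only the coordinates outside $\A(v)$, and these are $O(e^{-cs})$. Keeping the factor $D_v-1$ and expanding the others, we get $H(e^za)=O(e^{-cs})$ from \eqref{lip}.

Use these bounds for $|x|\le C'R$. If $C'$ is large, \eqref{tail} shows that the rest of the integral is $O(e^{-R})$.
\end{proof}

\begin{proposition}\label{asym}
The limits \eqref{Ak} exist and are independent of $\lambda$. They are continuous in $a\in\D^*$ and vanish for $k\ge n$. If $a\in K$, $y$ is compatible with $\omega$ and $s\ge0$, then
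\begin{equation}\label{as}
\Bigl|M(e^{y+s\omega}a)-\sum_{k=0}^{n-1}\frac{(-s)^k}{k!}A_k(\omega,e^ya)\Bigr|\lesssim(1+|y|)^ne^{-\delta s}.
\end{equation}
\end{proposition}

\begin{proof}
Take $\delta$ from Lemma \ref{rec}. Let $X$ be the Banach space of continuous functions on $[0,\infty)$ for which $\sup_se^{\delta s/2}|g(s)|$ is finite. On $X$ we have $\|T\|\le e^{-\delta/2}$. So for small $\lambda$, each factor of $\Pi_\lambda$ is inverted on $X$ by a Neumann series. By Lemma \ref{rec}, $\Pi_\lambda f_\lambda$ is bounded in $X$ for small $\lambda$. Let $g_\lambda\in X$ solve $\Pi_\lambda g_\lambda=\Pi_\lambda f_\lambda$, and put
\[
U(s,\lambda)=f_\lambda(s)-g_\lambda(s).
\]
Then $\Pi_\lambda U=0$ and $|g_0(s)|\lesssim(1+|y|)^ne^{-\delta s/2}$. The Neumann series converge uniformly, so $U(s,\lambda)$ is holomorphic near $\lambda=0$ and continuous in $a$. It remains to identify $U$. From now on we write $a$ for $e^ya$.

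Fix a progression $s_0+\Z_+$. When the numbers $e^{-\lambda\cdot v}$ are distinct, the recurrence $\Pi_\lambda U=0$ gives $U(s,\lambda)=\sum_vC_v(\lambda)e^{-s\lambda\cdot v}$ on this progression. By Cramer's rule the $C_v$ are meromorphic near $0$.

Fix a vertex $v$, and take such a $\lambda$, small and in $C^\circ(a[v])$. Then $\lambda\cdot v'>\lambda\cdot v$ for every other vertex $v'$. Hence $e^{s\lambda\cdot v}f_\lambda(s)\to C_v(\lambda)$ along the progression. On the other hand, $e^{s(\omega-Lv)}a\to a[v]$. By \eqref{cov}, \eqref{dom} and Lemma \ref{zlem},
\[
e^{s\lambda\cdot v}f_\lambda(s)=M(e^{s(\omega-Lv)}a,\lambda)\longrightarrow\zeta(a[v],\lambda).
\]
The two meromorphic functions $C_v$ and $\zeta(a[v],\cdot)$ thus agree on an open set of real $\lambda$, and so they coincide. Consequently, for all $s\ge0$,
\[
U(s,\tau\lambda)=\sum_ve^{-s\tau\lambda\cdot v}\zeta(a[v],\tau\lambda)
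=\sum_{k\ge0}\frac{(-s)^k}{k!}\sum_v(\tau\lambda\cdot v)^k\zeta(a[v],\tau\lambda).
\]

The normals to the facets of $C(a[v])$ are the directions of the edges of $\PP(\omega)$ at $v$. So for $\lambda$ as in \eqref{Ak}, Proposition \ref{poles} gives $\zeta(a[v],\tau\lambda)=O(|\tau|^{1-n})$. Hence $A_k=0$ for $k\ge n$, and these terms add up to $O(|\tau|)$. The remaining terms form a polynomial in $s$ of degree less than $n$, which converges to $U(s,0)$ for every $s\ge0$ as $\tau\to0$. Its coefficients therefore converge, and $U(s,0)=\sum_{k<n}(-s)^kA_k(\omega,a)/k!$. All the assertions follow.
\end{proof}

For a leading term $(\omega,a)$ over $Y$, combine \eqref{IM}, Lemma \ref{hold} and \eqref{as} with $y=0$. The result is
\begin{equation}\label{curve}
\I(P,\xi(s),r(s))=\sum_{k=0}^{n-1}\frac{(-s)^k}{k!}A_k(\omega,a)+O(e^{-\delta s}).
\end{equation}
This contains the last assertion of Main Theorem \ref{m2}.

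\begin{remark}\label{patel}
Let $n=2$. For an edge $\mathbb E$ of $\PP(\omega)$, let $z_{\mathbb E}$ be the limit of $\zeta(a[w],\mu)$ as $\mu\to0$, where $w$ is interior to $\mathbb E$. It vanishes for unbounded edges, whose phases omit a variable. Then \eqref{res} gives
\[
A_1(\omega,a)=-\sum_{\mathbb E\text{ bounded}}\mathrm{length}(\mathbb E)\,z_{\mathbb E}.
\]
If $\mathbb E$ carries a single monomial $a_mt^m$ with $m_1,m_2$ odd, then $z_{\mathbb E}=2\pi i\sgn(a_m)/|m|$. For $d=1$ this is the signed sum found by Patel \cite{P2}.
\end{remark}

\section{Cone Type Decomposition of the Frequency Space}\label{s7}

We cover $\R^d$ by sectors on each of which every $|\ell_m|$ is comparable to the modulus of a coordinate. An ordered basis $(b_1,\dots,b_d)$ gives linear coordinates $\xi_i=\ell_{b_i}(\xi)$, and the dilation $e^k\xi$ refers to them. Let $i(m)$ be the largest $i$ with $\gamma_{b_im}\ne0$, and put
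\[
\beta_m(k,\eta)=e^{-k_{i(m)}}\ell_m(e^k\eta).
\]

\begin{lemma}\label{chart}
Up to a null set, $\R^d$ is covered by finitely many sets $\Omega$, each a finite union of convex polyhedral cones. For each $\Omega$ there are an ordered basis, a closed rational polyhedral cone $\K\subset\R^d$ and a function $\psi\in C_c^\infty((\R\setminus\{0\})^d)$ such that:
\begin{itemize}
\item[(1)] $\sum_{k\in\K\cap\Z^d}\psi(e^{-k}\xi)=1$ on $\Omega$;
\item[(2)] $|\beta_m(k,\eta)|\approx1$ for $k\in\K$ and $\eta\in\operatorname{supp}\psi$;
\item[(3)] for $g\in\K\cap\Z^d$ and $s\ge0$, the number $\beta_m(k+sg,\eta)$ is within $O(e^{-s})$ of a limit as $s\to\infty$, uniformly in such $k$ and $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
For an ordered basis put $z_i=\xi_i/\xi_{i+1}$, $1\le i<d$. Then
\[
\ell_m(\xi)=\xi_{i(m)}\,p_m(z),\qquad p_m(z)=\sum_{i\le i(m)}\gamma_{b_im}\,z_i\cdots z_{i(m)-1},
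\]
where an empty product is $1$. Let $\mathcal Z$ be the compact set of all $z\in[-1,1]^{d-1}$ with $|p_m(z)|\ge1$ for every $m$.

Suppose that no $\ell_m(\xi)$ is zero. Choose $b_1,b_2,\dots$ in turn, so that $b_i$ minimizes $|\ell_m(\xi)|$ among the $m$ for which $c_m$ is outside the span of $c_{b_1},\dots,c_{b_{i-1}}$. Then $|\xi_1|\le\dots\le|\xi_d|$. Also $|\ell_m(\xi)|\ge|\xi_{i(m)}|$, because $m$ was eligible at step $i(m)$. So $z(\xi)\in\mathcal Z$ for this ordered basis.

Given an ordered basis and $z^0\in\mathcal Z$, let $\mathcal N=\{i:z_i^0=0\}$. Choose $\epsilon>0$ so that all $|p_m|\ge1/2$ on the cube $\max_i|z_i-z_i^0|\le3\epsilon$, and $|z_i^0|>3\epsilon$ for $i\notin\mathcal N$. With $i$ ranging over $1,\dots,d-1$, set
\begin{align*}
\Omega&=\{\xi\in(\R\setminus\{0\})^d:|z_i(\xi)-z_i^0|<\epsilon\text{ for all }i\},\\
\K&=\{k:k_i\le k_{i+1}\text{ for }i\in\mathcal N,\ k_i=k_{i+1}\text{ for }i\notin\mathcal N\}.
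\end{align*}
In each orthant, $\Omega$ is given by linear inequalities. By compactness, finitely many of these sets cover almost every $\xi$.

Take a smooth even $\chi_0$, supported in $1/e\le|u|\le e$, with $\sum_{l\in\Z}\chi_0(e^lu)=1$ for $u\ne0$. Take a smooth $\chi_1$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Put
\[
\psi(\xi)=\chi_0(\xi_d)\prod_{i\in\mathcal N}\chi_0(z_i/\epsilon)\prod_{i\notin\mathcal N}\chi_1\bigl((z_i-z_i^0)/\epsilon\bigr).
\]
We have $z_i(e^k\eta)=e^{k_i-k_{i+1}}z_i(\eta)$, and $\sum_{l\ge0}\chi_0(e^lu)=1$ for $0<|u|<1$. This gives (1). For $k\in\K$ and $\eta\in\operatorname{supp}\psi$, the point $z(e^k\eta)$ stays in the cube, and $\beta_m(k,\eta)=\eta_{i(m)}p_m(z(e^k\eta))$. This gives (2). Along $k+sg$, each $z_i$ is either constant or $O(e^{-s})$, which gives (3).
\end{proof}

\section{Proof of Sufficiency}\label{s8}

\begin{theorem}\label{suff}
Suppose that $A_k(\omega,a)=0$ for $1\le k\le n-1$ and for every leading term of $P$ over $Y$. Then for $1<p<\infty$,
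\[
\sup_{-\log r\in Y}\|\I(P,\cdot,r)\|_{M_p}<\infty .
\]
The hypothesis is needed only for finitely many $\omega$.
\end{theorem}

\begin{proof}
Indicators of half-spaces belong to $M_p$. Hence so do the indicators of the sets obtained by making the sets $\Omega$ of Lemma \ref{chart} disjoint. It is therefore enough to fix one $\Omega$, work in its coordinates, and bound
\begin{equation}\label{loc}
\I(P,\xi,r)\sum_{k\in\K\cap\Z^d}\psi(e^{-k}\xi)
\end{equation}
in $M_p$. Write $1/r=e^{l^*}\vartheta$, where $l^*\in Y\cap\Z^n$ and $\log\vartheta\in Y\cap[0,1)^n$. All the bounds below are uniform in $l^*$ and $\vartheta$.

Let $\Gamma=(\K\times Y)\cap\Z^{d+n}$. For $J=(k,l)\in\Gamma$ put $WJ=((k_{i(m)})_m,l)\in\Z^\A$ and
\[
F_J(\eta)=\psi(\eta)\,\I(P,e^k\eta,e^{-l}/\vartheta)=\psi(\eta)\,M\bigl(e^{WJ}(\beta(k,\eta),\vartheta)\bigr).
\]
Then \eqref{loc} equals $\sum_kF_{(k,l^*)}(e^{-k}\xi)$.

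\smallskip\noindent\emph{Step 1: descending chains.}
Cut $\K\times Y$ according to the signs of the coordinates of $J$ and of the forms $\kappa\cdot WJ$, with $\kappa$ a circuit. This gives finitely many closed rational cones. On each of them $|\cdot|_1$ is additive, and any two values of $W$ are compatible. By Gordan's lemma \cite[\S1.2]{Fu}, the lattice points of each cone are the nonnegative integer combinations of finitely many nonzero generators.

For each $J\in\Gamma\setminus\{0\}$, choose a cone containing $J$, such a combination, and a generator $g$ with the largest coefficient $s$. Then
\[
J=J_0+sg,\qquad s\ge\max\{1,c|J|\},
\]
with $J_0$ a lattice point of the same cone. Define $J'=J-g\in\Gamma$. Since $|J'|_1<|J|_1$, the chain $J,J',J'',\dots$ ends at $0$. Write $I\preceq J$ if $I$ belongs to this chain. With $\widetilde F_0=F_0$ and $\widetilde F_J=F_J-F_{J'}$, we have
\begin{equation}\label{tel}
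F_J=\sum_{I\preceq J}\widetilde F_I .
\end{equation}

\smallskip\noindent\emph{Step 2: decay of the differences.}
We claim that
\begin{equation}\label{sup}
\|\widetilde F_J\|_\infty\lesssim e^{-\delta|J|}.
\end{equation}
For $J=0$ this follows from Lemma \ref{hold}. Otherwise write $J_0=(k_0,l_0)$ and $g=(g_1,g_2)$, and fix $\eta\in\operatorname{supp}\psi$. Put
\[
y=WJ_0,\qquad\omega=Wg,\qquad a=\Bigl(\lim_{s'\to\infty}\beta(k_0+s'g_1,\eta),\ \vartheta\Bigr).
\]
By Lemma \ref{chart}, $a$ lies in a fixed compact subset of $\D^*$. Also $(\omega,e^ya)$ is a leading term over $Y$, with the curve $\xi(s')=e^{k_0+s'g_1}\eta$. Only finitely many $\omega$ occur, and $y$ is compatible with $\omega$. By Lemma \ref{chart}(3), Lemma \ref{hold}, \eqref{as} and the hypothesis,
\[
F_{J_0+s'g}(\eta)=\psi(\eta)A_0(\omega,e^ya)+O\bigl((1+|J|)^ne^{-\delta s'}\bigr)\qquad\text{for }s'=s-1,\ s .
\]
Subtracting, and using $s\ge c|J|$, we obtain \eqref{sup}.

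\smallskip\noindent\emph{Step 3: size of the kernels.}
We claim that
\begin{equation}\label{star}
\|F_J\|_*\lesssim R^{n+d},\qquad R=1+|J| .
\end{equation}
In the coordinates dual to the $\xi_i$,
\[
F_J(\eta)=\int_{x>l+\log\vartheta}\ \sum_\sigma\sigma_1\cdots\sigma_n\,\psi(\eta)e^{i\langle\eta,z_\sigma(x)\rangle}\,dx,\qquad z_\sigma(x)=e^kP(\sigma e^{-x}).
\]
On the domain of integration, $|z_\sigma(x)|\le e^{CR}$. As in the proof of \eqref{tail}, for each $x$ the signs can be grouped in pairs $\sigma,\sigma'$ differing in one place, so that $|z_\sigma-z_{\sigma'}|\lesssim e^{CR-|x|/n}$. Since $\check\psi$ is a Schwartz function,
\[
\bigl\|\psi\,(e^{i\langle\cdot,z\rangle}-e^{i\langle\cdot,z'\rangle})\bigr\|_*\lesssim\min\{1,|z-z'|\}\log^d(2+|z|+|z'|).
\]
Hence $\|F_J\|_*\lesssim R^d\int\min\{1,e^{CR-|x|/n}\}\,dx$, which is \eqref{star}.

\smallskip\noindent\emph{Step 4: summation.}
By \eqref{tel}, the multiplier \eqref{loc} equals
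\[
\sum_{I\in\Gamma}\mathfrak M_I(\xi),\qquad\text{where }\ \mathfrak M_I(\xi)=\sum_{k:\ I\preceq(k,l^*)}\widetilde F_I(e^{-k}\xi).
\]
The supports of the terms of $\mathfrak M_I$ have bounded overlap, so \eqref{sup} gives $\|\mathfrak M_I\|_{M_2}\lesssim e^{-\delta|I|}$. By \eqref{star} and Lemma \ref{mult}, $\|\mathfrak M_I\|_{M_q}\lesssim(1+|I|)^{n+d}$ for every $1<q<\infty$. Interpolation yields $\|\mathfrak M_I\|_{M_p}\lesssim e^{-\delta_p|I|}$ with $\delta_p>0$. This is summable over $\Gamma\subset\Z^{d+n}$.
\end{proof}

With $Y=\{0\}$, Theorem \ref{suff} is the sufficiency part of Main Theorem \ref{m2}.

\begin{proof}[Proof of sufficiency in Main Theorem \ref{m1}]
Let $(\omega,a)$ be a leading term over $Z(S)$, and let $w\in\PP(\omega)$. For $j\in S$ we have $w_j\ge\omega_j\ge0$, so $w\in Z(S)$. Moreover,
\[
\langle\xi(s),P(e^{-sw}t)\rangle\longrightarrow\phi_{a[w]}(t),
\]
so $\phi_{a[w]}\in V_{\F(w)}$ by Lemma \ref{face}. If $j\in S$ and $w_j=0$, then $\omega_j=0$, and thus $a[w]_j=a_j\ge1$. Therefore $a[w]$ is attached to $\F(w)$.

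Now let $v$ be a vertex, and let $u$ be the inner normal of a facet of $C(a[v])$. For small $\epsilon>0$, the point $v+\epsilon u$ lies in $\PP(\omega)$, and $a[v+\epsilon u]=a[v]^u$. This datum has rank $n-1$ and is attached to a face, so it is balanced. By Proposition \ref{bal}(2), each $\zeta(a[v],\tau\lambda)$ in \eqref{Ak} stays bounded as $\tau\to0$. Hence $A_k(\omega,a)=0$ for $k\ge1$, and Theorem \ref{suff} applies with $Y=Z(S)$.
\end{proof}

\section{Proof of Necessity}\label{s9}

The multiplier is continuous in $\xi$, so its supremum is at most its $M_p$ norm. If $\HH^P_\one$ is bounded, the polynomial in \eqref{curve} is therefore bounded for large $s$, and hence constant. This completes the proof of Main Theorem \ref{m2}.

\begin{proof}[Proof of necessity in Main Theorem \ref{m1}]
Assume that $|\I(P,\xi,r)|\le C_0$ for all $\xi$ and all $r\in I(S)$. Let $a'$ have rank $n-1$ and be attached to $\F=\F(w)$. Choose $j$ with $\mathbf e_j\notin E(a')$. Let $a$ be obtained from $a'$ by changing $a_j'=0$ to $1$. Then $a$ has rank $n$ and is attached to $\F$, and $a'=a^u$ for the normal $u$ of a facet of $C(a)$. By Proposition \ref{bal}, it suffices to prove
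\begin{equation}\label{goal}
\zeta(a,\tau\lambda)=O(1)\quad\text{as }\tau\to0+,\qquad\text{for each }\lambda\in C^\circ(a).
\end{equation}

Let $y\in\R^n$, and put $r_j=\min\{e^{-y_j},1/a_j\}$, where $1/0=\infty$. Lemma \ref{face} provides $\xi_s$ with $\langle\xi_s,P(e^{-sw}t)\rangle\to\phi_a(t)$. By rescaling and the continuity of $M$,
\[
\int_{x\ge y}\Phi(e^{-Lx}a)\,dx=\lim_{s\to\infty}\I(P,\xi_s,e^{-sw}r).
\]
For $j\in S(\F)$ we have $r_j\le1$, and for the other $j\in S$ we have $w_j>0$. So $e^{-sw}r\in I(S)$ for large $s$, and the integral has modulus at most $C_0$. By inclusion and exclusion, the integrals of $\Phi(e^{-Lx}a)$ over boxes with sides parallel to the axes are uniformly bounded. By averaging, the same is true of $g(x)=G_{\tau\lambda}(e^{-Lx}a)$, uniformly for small $\tau$.

Put $B(y)=\int_{x\le y}g(x)\,dx$. The generators of $C(a)$ have nonnegative entries and span $\R^n$. Hence for $x\le y$,
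\[
h_a(x)\ge\max\{h_a(y),\ c|x-y|-C|y|\}.
\]
By \eqref{dom}, the integral $B(y)$ converges absolutely. Together with the bound on boxes, this gives
\[
|B(y)|\lesssim\min\bigl\{1,\ (1+|y|)^ne^{-\delta_0h_a(y)/2}\bigr\}.
\]
All the $\lambda_j$ are positive, since $C^\circ(a)$ is an open subset of $\R^n_+$. By Lemma \ref{zlem} and Fubini's theorem,
\[
\zeta(a,\tau\lambda)=\tau^n\lambda_1\cdots\lambda_n\int B(y)e^{-\tau\lambda\cdot y}\,dy .
\]
As $\lambda\in C^\circ(a)$, we have $\max\{h_a(y),\lambda\cdot y\}\ge c|y|$. The region $\lambda\cdot y\ge c|y|$ contributes $O(\tau^{-n})$ to the integral. The region $h_a(y)\ge c|y|$ contributes $O(1)$ for small $\tau$. This proves \eqref{goal}.
\end{proof}

\section{Proofs of Corollaries \ref{cor1}, \ref{cor2} and \ref{cor3}}\label{s10}

\subsection{Proof of Corollary \ref{cor1}}
By Main Theorem \ref{m1}, only (1)$\Rightarrow$(2) needs proof. Let $\mu\in C_c^\infty((0,1)^n)$, and put
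\[
\chi(t)=\int_{\{\theta_j>|t_j|\text{ for all }j\}}\mu(\theta)\,d\theta .
\]
Then $\chi\in C_c^\infty((-1,1)^n)$. For $r\le\one$,
\[
\int\I(P,\xi,\theta r)\mu(\theta)\,d\theta=\text{p.v.}\int_{[-1,1]^n}e^{i\langle\xi,P(t)\rangle}\chi(t/r)\,\frac{dt_1}{t_1}\cdots\frac{dt_n}{t_n}.
\]
Insert the Fourier integral of $\chi$; the interchange of integrals is justified by \eqref{tail}. The space $V$ contains all linear functions. So the right side is bounded by a constant times $\|\hat\chi\|_1\sup_\xi|\I(P,\xi,\one)|$, independently of $\xi$ and $r$.

Let $(\omega,a)$ be a leading term over $Z(N_n)$. Let $a(\theta)$ be $a$ with each $a_j$, $j\in N_n$, replaced by $a_j/\theta_j$. Formula \eqref{curve} holds for $(\omega,a(\theta))$, uniformly for $\theta\in\operatorname{supp}\mu$. Hence $\int A_k(\omega,a(\theta))\mu(\theta)\,d\theta=0$ for $k\ge1$. Since $\mu$ is arbitrary and $A_k$ is continuous, $A_k(\omega,a(\theta))=0$ on $(0,1)^n$, and then also at $\theta=\one$. Theorem \ref{suff} gives (2). \qed

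\subsection{Proof of Corollary \ref{cor2}}
Suppose that \eqref{U} with $S=N_n$ fails for some $P$ in the class. By Main Theorem \ref{m1}, there is an unbalanced datum $a$ of rank $n-1$ attached to a face $\F=\F(w)$, with $w\in\Z_+^n$. The exponents of $\phi_a$ must form an odd set. Choose a subset $\Theta$ of them whose sum has only odd coordinates.

Write $\phi_a=\sum_b\xi_b\phi_{b,\F}$. Choose $\xi^*$ with all $\ell_m(\xi^*)\ne0$, and define $\xi(s)$ by
\[
\langle\xi(s),P\rangle=\sum_b\xi_be^{sw\cdot b}\phi_b+e^{-s}\langle\xi^*,P\rangle .
\]
Since $w\cdot b\ge0$, no $\ell_m(\xi(s))$ vanishes identically. So this curve defines a leading term over $\{0\}$; let $\omega$ be its exponent. By the proof of Lemma \ref{face}, $\omega_m\le w\cdot m$, with equality exactly when $a_m\ne0$. Thus $w\in\PP(\omega)$ and $\Theta\subset\A(w)\subset\{\alpha:a_\alpha\ne0\}$. As $a$ has rank $n-1$, the polyhedron $\PP(\omega)$ contains a segment $\mathbb E$ of positive length on which $m\cdot x=\omega_m$ for all $m\in\Theta$.

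The class is preserved when each $c_m$ is multiplied by its own nonzero scalar. So Main Theorem \ref{m2} gives $A_k(\omega,(\eta,\one))=0$ for all $k\ge1$ and all $\eta\in(\R\setminus\{0\})^\Lambda$. We claim that
\begin{equation}\label{univ}
\sup_{s\ge0}|M(e^{s\omega}(\eta,\one))|\lesssim R^n,\qquad R=1+\max_m\bigl|\log|\eta_m|\bigr| .
\end{equation}
Write $(\eta,\one)=e^y\varepsilon$, where $\varepsilon$ is a vector of signs. Then $y+s_0\omega$ is compatible with $\omega$ for $s_0=CR$. For $s\le s_0$, use Lemma \ref{hold}. For $s\ge s_0$, use \eqref{as} with $y+s_0\omega$ in place of $y$; it shows that the values at $s$ and $s_0$ differ by $O(R^n)$. This proves \eqref{univ}.

Let $f(z)=e^{-|z|^2}\prod_{m\in\Theta}z_m$ on $\R^\Lambda$. Then $f((\sigma^mz_m)_m)=\sigma_1\cdots\sigma_nf(z)$. Integrate $M(e^{s\omega}(\eta,\one))$ against $\hat f(\eta)\,d\eta$. By \eqref{univ} and Fourier inversion,
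\[
\int_{\R_+^n}f\bigl((e^{s\omega_m-m\cdot x})_m\bigr)\,dx
\]
is bounded in $s$. But the integrand is positive, and it is at least a fixed constant on $s\mathbb E+[0,1]^n$. This set has measure at least $cs$, a contradiction. \qed

\subsection{Proof of Corollary \ref{cor3}}
Put $z_0=t_2^{14}t_4$, $z_1=t_1/t_2$ and $z_2=t_3/t_2^2$. Then $Q=z_0\,q(z_1,z_2)$, where $q=q_1q_2$ and
\[
q_1=(1+z_1^2)(1+z_2^2)-\theta_1z_1z_2,\qquad q_2=1+z_1^4+z_2^4+\theta_2z_1z_2 .
\]
We test condition (3) of Corollary \ref{cor1}. By Example \ref{disj}, $V_{\F(w)}$ is spanned by $t_1,\dots,t_4$ and the part $Q_w$ of $Q$ of least weight with respect to $w$.

The point $(1,1)$ is interior to the convex hull of the exponents of $q_1$, and likewise for $q_2$. So either $Q_w=Q$, or $Q_w$ is even in each of $t_1,t_2,t_3$. In the second case, and also when $Q_w$ is absent from the phase, an odd set of exponents must contain $\mathbf e_1,\mathbf e_2,\mathbf e_3$ and a vector with nonzero last coordinate. It then has rank $4$. All data of rank $3$ of these types are thus balanced.

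The exponents of $Q$ span $(1,1,2,-14)^\perp$, which contains no $\mathbf e_j$. So the only remaining data of rank $3$ have $\phi_a=\xi Q$ with $\xi\ne0$, and all $a_j=0$. They are attached to $\F(1,1,2,1)$.

The $\log|z_i|$ are linear coordinates on $E(a)$, and $\sgn(z_0z_1z_2)=\sgn(t_1t_2t_3t_4)$. Write $e^{-\lambda\cdot x}=\prod_i|z_i|^{\mu_i}$; here $\mu_0>0$ for $\lambda\in C^\circ(a)$. In Lemma \ref{zlem}, take as cutoff $e^{-\epsilon|z_0|}$ times a compactly supported function of $X=(\log|z_1|,\log|z_2|)$. For $b\ne0$,
\[
\lim_{\epsilon\to0+}\int_\R e^{ibz_0-\epsilon|z_0|}|z_0|^{\mu_0}\frac{dz_0}{z_0}=2i\,\Gamma(\mu_0)\sin\frac{\pi\mu_0}2\,\sgn(b)\,|b|^{-\mu_0},
\]
and the integrals are bounded by $2\Gamma(\mu_0)|b|^{-\mu_0}$. Small negative powers of $|q|$ are locally integrable. Also, for large $|X|$,
\[
q=(1+z_1^2)(1+z_2^2)(1+z_1^4+z_2^4)\bigl(1+O(e^{-c|X|})\bigr).
\]
Take $b=\xi q$ and sum over the signs of $z_1,z_2$. The resulting integrand decays exponentially in $X$, uniformly for small $\lambda$. We may therefore let $\epsilon\to0$, then remove the cutoff in $X$, and finally let $\lambda\to0$. For a constant $C\ne0$ this gives
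\[
\lim_{\tau\to0+}\zeta(a,\tau\lambda)=C\sgn(\xi)\iint_{q<0}\frac{dz_1}{z_1}\frac{dz_2}{z_2}=2C\sgn(\xi)\,\bigl(|O_1|-|O_2|\bigr).
\]
The last equality holds because $q_2>0$ where $z_1z_2>0$, and $q_1>0$ where $z_1z_2<0$. This proves the first assertion.

After division by $\log\theta_1$, the region $O_1$ tends to the square $|x_1|+|x_2|<1$ as $\theta_1\to\infty$. In the same way, $O_2$ tends to the triangle with vertices $(-1,0)$, $(0,-1)$, $(\frac12,\frac12)$. Thus
\[
|O_1|\sim2\log^2\theta_1,\qquad|O_2|\sim\log^2\theta_2 .
\]
The area $|O_2|$ is continuous in $\theta_2$, and strictly increasing once it is positive. So for large $\theta_1$ exactly one $\theta_2$ gives a bounded operator, and
\[
\frac{\log\theta_2}{\log\theta_1}\longrightarrow\sqrt2 .
\]
By Puiseux's theorem, a positive semialgebraic function of $\theta_1$ is asymptotic to a constant times a rational power of $\theta_1$. Hence the set is not semialgebraic. \qed

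\end{document}
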